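# Cohen–Macaulay approximation of flat families without canonical duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Ile's theorem that a flat family of modules over a Cohen–Macaulay map has a maximal Cohen–Macaulay approximation and a hull, functorially and compatibly with base change. We resolve the module over an ambient polynomial ring, tensor with the dualising module, and take the cycles in the degree equal to the codimension. This operation preserves flatness and lowers the codepth by two, until it reaches zero. The proof uses neither canonical duality, nor cohomology and base change, nor the Auslander–Buchweitz induction.

## 1. The theorem and its known proofs

### Setting

We use the setting of [I, §5.1]. Rings are commutative and noetherian. A *CM map* is a faithfully flat map $h\colon S\to T$ of finite type with Cohen–Macaulay fibres. The CM maps form a category $\mathsf{CM}$ whose arrows $a\colon h\to h'$ are the base change squares, $T'=T\otimes_SS'$. We write $a_*N=N\otimes_SS'$.

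The ring $T$ is a finite product of $S$-algebras of pure relative dimension [St, Tag 02NM]. If $T$ has pure relative dimension $d$, write
$$T=P/I,\qquad P=S[x_1,\dots,x_m],\qquad c=m-d .$$
The *dualising module* is then $\omega=\operatorname{Ext}^c_P(T,P)$. In general it is defined factor by factor. It is independent of the presentation and commutes with base change [C, §§3.5–3.6]; these facts are already needed to state the theorem.

Let $\mathsf{mod}$ be the category of pairs $(h,N)$ with $N$ a finite $T$-module. An arrow $N\to N'$ over $a$ is a $T'$-linear map $a_*N\to N'$. There are full subcategories, stable under base change,
$$\mathsf D\subseteq\mathsf{MCM}\subseteq\mathsf{mod}^{\rm fl}\subseteq \mathsf{mod}.$$
Here $\mathsf{mod}^{\rm fl}$ consists of the $S$-flat modules, and $\mathsf{MCM}$ of those whose fibres are also maximal Cohen–Macaulay (zero is allowed). The objects of $\mathsf D$ are the direct summands of the modules $\omega^r$. A subscript $h$ denotes the fibre category over $h$.

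For a subcategory $\mathsf U$, let $\widehat{\mathsf U}$ consist of the modules with a finite $\mathsf U$-resolution. Let $\widehat{\mathsf U}^{\rm fl}$ consist of those with such a resolution that stays exact after every base change. We write $\underline{\mathsf U}$ for $\mathsf U$ modulo the arrows that factor through $\mathsf D$, and call those arrows *stably zero*.

**Theorem** (Ile [I, Theorem 5.1]). *The following axioms hold.*

- **BC1.** *Base change preserves surjections.*
- **BC2.** *Base change preserves short exact sequences whose last term is in $\mathsf{MCM}$.*
- **AB1.** *$\mathsf{MCM}_h$ is closed under direct summands and extensions.*
- **AB2.** *Each $M\in\mathsf{MCM}_h$ embeds in some $D\in\mathsf D_h$ with $D/M\in \mathsf{MCM}_h$.*
- **AB3.** *$\operatorname{Ext}^i_T(\mathsf{MCM}_h,\mathsf D_h)=0$ for $i>0$.*
- **AB4.** *$\mathsf{MCM}_h$ is closed under kernels of surjections.*

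*Moreover:*

(i) *$\widehat{\mathsf{MCM}}^{\rm fl}=\mathsf{mod}^{\rm fl}$ and $\widehat{\mathsf D}^{\rm fl}=\widehat{\mathsf D}\cap\mathsf{mod}^{\rm fl}$.*

(ii) *Each $N\in\mathsf{mod}^{\rm fl}$ has an* approximation *and a* hull, *that is, exact sequences*
$$0\to L\to M\xrightarrow{\ \pi\ }N\to0,\qquad 0\to N\xrightarrow{\ \iota\ }L'\to M'\to0$$
*with $M,M'\in\mathsf{MCM}$ and $L,L'\in\widehat{\mathsf D}^{\rm fl}$. They are preserved by every base change.*

(iii) *$N\mapsto M$ induces a morphism $j^!\colon\underline{\mathsf{mod}}^{\rm fl}\to\underline{\mathsf{MCM}}$ of categories fibred in additive categories over $\mathsf{CM}$. It is right adjoint to the fully faithful inclusion $j_!$.*

(iv) *$N\mapsto L'$ induces such a morphism $i^*\colon\underline{\mathsf{mod}}^{\rm fl}\to\underline{\widehat{\mathsf D}}^{\rm fl}$. It is left adjoint to the fully faithful inclusion $i_*$.*

(v) *$j^!j_!=\mathrm{id}$ and $i^*i_*=\mathrm{id}$, and the following sequences are exact:*
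$$0\to\underline{\widehat{\mathsf D}}^{\rm fl}\xrightarrow{i_*}\underline{\mathsf{mod}}^{\rm fl}\xrightarrow{j^!}\underline{\mathsf{MCM}}\to0,\qquad 0\to\underline{\mathsf{MCM}}\xrightarrow{j_!}\underline{\mathsf{mod}}^{\rm fl}\xrightarrow{i^*}\underline{\widehat{\mathsf D}}^{\rm fl}\to0.$$

Exactness in (v) has the meaning established by the proof in [I]: an arrow is killed by the second functor if and only if it factors through an object of the first category. We also show that $j^!$ and $i^*$ are localisations. The definition preceding [I, Theorem 4.5], read literally, asks that they be quotients by ideals of arrows. That assertion is false; see the remark in §4.

### Known proofs

The absolute case is due to Auslander and Buchweitz [AB]. See [LW, Chapter 11] for a textbook account and [T] for a generalisation. Ile's proof for families has three layers.

1. Canonical duality for maximal Cohen–Macaulay modules is invoked on the fibres.
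2. The cohomology and base change theorem of Ogus and Bergman [OB] transfers this duality to the family, giving AB2 and AB3.
3. Approximations and hulls are built simultaneously by the pushout induction of [AB], checking base change at each pushout.

The only other proof for families that I know is sketched in [I, Remark 5.6], following Buchweitz [Bu]. It replaces layer 3: one dualises a generally infinite $T$-projective resolution, resolves the resulting complex, and dualises again. It still needs layers 1 and 2.

### What is new

We replace all three layers by one computation with finite complexes, Proposition 2. If $G$ is a finite $P$-projective resolution of $N$, then
$$Z=\ker(\omega\otimes_PG_c\to\omega\otimes_PG_{c-1})$$
is $S$-flat, maps onto $N$ with kernel in $\widehat{\mathsf D}$, and is two steps closer to being maximal Cohen–Macaulay. So $\lceil d/2\rceil$ repetitions give the approximation, and for $d\le2$ the display is a formula for it. When $N$ is already in $\mathsf{MCM}$, the same computation gives AB2.

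Beyond the setting above and elementary homological algebra, we use three textbook facts [BH, 1.3.3, 2.2.7, 1.2.10, 1.2.16]:

- Over a regular local ring $R$, a nonzero finite module $V$ has $\operatorname{pd}V=\dim R-\operatorname{depth}V$.
- If $\operatorname{depth}R_{\mathfrak q}\ge c$ for all primes $\mathfrak q\supseteq J$, then $\operatorname{Ext}^i_R(R/J,R)=0$ for $i<c$.
- For a flat local map, the depth of the target is the depth of the source plus that of the closed fibre.

Some related ideas are known. For complete intersections, the isomorphism $\operatorname{Tor}^P_c(T,N)\cong N$ appears in [I, Lemma 11.3], and Eisenbud and Schreyer [ES] use ambient resolutions to study approximations. Bergh [Be, Proposition 2.4] gave another iterative construction over complete intersections. The estimate in Proposition 2(b), and its use for arbitrary CM maps, appear to be new. The formal argument in §4 is in substance that of [AB, §2], arranged to handle all bases at once.

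## 2. The construction

Fix $h$. Statements about modules over $h$ can be checked on each factor of $T$, so we assume pure relative dimension $d$. (Only flatness of $h$ is used here, not faithfulness.) Adding a variable if necessary, we assume $c\ge1$. Undecorated $\otimes$ and $\operatorname{pd}$ are over $P$.

We first record the standard translation into projective dimension.

**Lemma 1.**

(a) *Each $N\in\mathsf{mod}^{\rm fl}_h$ has $\operatorname{pd}N\le m$. It lies in $\mathsf{MCM}_h$ if and only if $\operatorname{pd}N\le c$.*

(b) *The module $\omega$ is $S$-flat. It has a resolution $Q=(Q_c\to\dots\to Q_0)$ by finite projective $P$-modules with $Q_c=P$ and $\partial Q_c\subseteq IQ_{c-1}$.*

(c) *$\operatorname{Ext}^i_T(N,\omega)\cong\operatorname{Ext}^{i+c}_P(N,P)$ for every $T$-module $N$.*

*Proof.* (a) Let $\mathfrak q\in\operatorname{Supp}_PN$ lie over $s\in\operatorname{Spec}S$. Let $R$, $A$, $V$ be the localisations at $\mathfrak q$ of the fibres of $P$, $T$, $N$ over $s$. Then $R$ is regular and $\dim R=c+\dim A\le m$. By flatness, a minimal free resolution of $N_{\mathfrak q}$ reduces to one of $V$ over $R$. Hence
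$$\operatorname{pd}_{P_{\mathfrak q}}N_{\mathfrak q}=\operatorname{pd}_RV=c+\dim A-\operatorname{depth}V .$$
Take the supremum over $\mathfrak q$.

(b) By (a), $T$ has a resolution $F=(F_c\to\dots\to F_0=P)$ by finite projectives with $\partial F_1=I$. Put $Q_i=\operatorname{Hom}_P(F_{c-i},P)$. Then $Q_c=P$, $\partial Q_c\subseteq IQ_{c-1}$ and $H_0(Q)=\omega$.

Let a bar denote reduction modulo an ideal $\mathfrak a$ of $S$. As $T$ is flat, $\bar F$ resolves $\bar T$. At each prime containing $I\bar P$, the depth of $\bar P$ is at least that of the local ring $R$ of the fibre, which is at least $c$. Therefore
$$H_i(\bar Q)=\operatorname{Ext}^{c-i}_{\bar P}(\bar T,\bar P)=0\qquad(i>0).$$
For $\mathfrak a=0$ this says that $Q$ resolves $\omega$. For general $\mathfrak a$ it gives $\operatorname{Tor}^S_1(\omega,S/\mathfrak a)=0$, so $\omega$ is flat.

(c) Let $J$ be an injective resolution of $P$. Then $\operatorname{Hom}_P(T,J)$ is a bounded below complex of injective $T$-modules. By (b) its only cohomology is $\omega$, in degree $c$. Now take cohomology in $\operatorname{Hom}_T(N,\operatorname{Hom}_P(T,J))=\operatorname{Hom}_P(N,J)$. ∎

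**Proposition 2.** *Let $N\in\mathsf{mod}^{\rm fl}_h$ and $p\ge c$. Let $G$ be a resolution of $N$ of length at most $p$ by finite projective $P$-modules. Form the complex $E=\omega\otimes G$, whose terms lie in $\mathsf D_h$, and put*
$$Z=\ker(E_c\to E_{c-1}),\qquad C=\operatorname{im}(E_c\to E_{c-1}).$$

(a) *There is an exact sequence of $T$-modules $0\to E_p\to\dots\to E_{c+1}\to Z\to N\to0$.*

(b) *$C$ and $Z$ are $S$-flat, with $\operatorname{pd}C\le\max(c,p-1)$ and $\operatorname{pd}Z\le\max(c,p-2)$.*

For a hypersurface, $Z$ is a second syzygy of $N$ over $T$, so the drop by two is expected. The point is that it occurs in every codimension.

*Proof.* (a) The augmentations give quasi-isomorphisms
$$E=\omega\otimes G\ \longleftarrow\ Q\otimes G\ \longrightarrow\ Q\otimes N .$$
Since $IN=0$, the top differential of $Q\otimes N$ is zero. So $Q\otimes N$ is the direct sum of $N$, placed in degree $c$, and the complex
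$$U=(Q_{c-1}\otimes N\to\dots\to Q_0\otimes N).$$
Thus $H_c(E)\cong N$ and $H_i(E)=0$ for $i>c$, which is (a).

(b) Let a subscript $<c$ denote the subcomplex of terms of degree less than $c$. Let $X$ be the mapping cone of the composite
$$f\colon\ Q\otimes G_{<c}\ \hookrightarrow\ Q\otimes G\ \to\ Q\otimes N\ \to\ U .$$
The source of $f$ is quasi-isomorphic to $E_{<c}$. In degrees $i\ge c$, neither source nor target has homology. In degrees $i<c$, the map $H_i(f)$ is identified with $H_i(E_{<c})\to H_i(E)$. This is bijective for $i<c-1$, and surjective with kernel $C$ for $i=c-1$. Hence
$$H_c(X)\cong C,\qquad H_i(X)=0\quad(i\ne c).\tag{1}$$
The complex $X$ lies in degrees $0,\dots,2c$. With $K=\ker(X_c\to X_{c-1})$, (1) gives exact sequences
$$0\to K\to X_c\to X_{c-1}\to\dots\to X_0\to0,\tag{2}$$
$$0\to X_{2c}\to\dots\to X_{c+1}\to K\to C\to0.\tag{3}$$
Every term $X_i=U_i\oplus(Q\otimes G_{<c})_{i-1}$ is $S$-flat with $\operatorname{pd}X_i\le p$, and both properties pass to kernels of surjections. Moreover $X_i$ is projective for $i\ge c$. So (2) shows that $K$ is $S$-flat with $\operatorname{pd}K\le p-1$. Then (3) gives $\operatorname{pd}C\le\max(c,p-1)$.

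For flatness of $C$, reduce modulo an ideal $\mathfrak a$ of $S$. Since $\omega$ and $N$ are flat, $\bar Q$ and $\bar G$ are projective resolutions over $\bar P$. The top differential of $\bar Q\otimes\bar N$ is still zero. The proof of (1) therefore applies to $\bar X$ and gives $H_{c+1}(\bar X)=0$. Computing Tor from the flat resolution (3), we get
$$\operatorname{Tor}_1^S(C,S/\mathfrak a)\subseteq H_{c+1}(\bar X)=0 .$$
So $C$ is flat. The assertions about $Z$ follow from $0\to Z\to E_c\to C\to0$, because $E_c$ is flat and $\operatorname{pd}E_c\le c$. ∎

## 3. Proof of the axioms, (i) and (ii)

**The axioms.** BC1 is right exactness of the tensor product. BC2 holds because objects of $\mathsf{MCM}$ are flat.

Flatness and the condition $\operatorname{pd}\le c$ both pass to summands, extensions and kernels of surjections. By Lemma 1(a), this gives AB1 and AB4. Parts (a) and (c) of Lemma 1 give AB3.

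For AB2, apply Proposition 2 to $M\in\mathsf{MCM}_h$ with $p=c$. Then $Z\cong M$, and $0\to Z\to E_c\to C\to0$ is the required sequence.

**Two consequences of AB3.** Dimension shifting gives
$$\operatorname{Ext}^i_T(\mathsf{MCM}_h,\widehat{\mathsf D}_h)=0\qquad(i>0).\tag{4}$$
Also, $\widehat{\mathsf D}_h$ is closed under extensions, by the horseshoe argument. Indeed, let $0\to L_1\to L_2\to L_3\to0$ be exact, where $L_1$ and $L_3$ have $\mathsf D$-resolutions of length at most $r$, beginning with $D_1\to L_1$ and $D_3\to L_3$. By (4) the latter map lifts to $L_2$, giving a surjection $D_1\oplus D_3\to L_2$. Its kernel is an extension of the two kernels, and is zero if $r=0$. Induct on $r$.

**Flat resolutions.** The homology of a flat resolution of $N$ after base change to $S'$ is $\operatorname{Tor}^S_*(N,S')$. Since $S'$ may be any $S/\mathfrak a$, such a resolution survives all base changes if and only if $N$ is flat. Thus
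$$\widehat{\mathsf U}^{\rm fl}=\widehat{\mathsf U}\cap\mathsf{mod}^{\rm fl}\qquad\text{for }\mathsf U=\mathsf D,\ \mathsf{MCM}.\tag{5}$$

**The approximation.** Let $N_0=N\in\mathsf{mod}^{\rm fl}_h$. Let $N_{k+1}\to N_k$ be the surjection $Z\to N_k$ of Proposition 2, with $p=\max(c,\operatorname{pd}N_k)$. Each $N_k$ is flat, and
$$\operatorname{pd}N_k\le\max(c,m-2k).$$
So $M=N_{\lceil d/2\rceil}$ lies in $\mathsf{MCM}_h$. The kernel $L$ of the composite $\pi\colon M\to N$ is an iterated extension of objects of $\widehat{\mathsf D}_h$. It is flat because $M$ and $N$ are. Hence $L\in\widehat{\mathsf D}^{\rm fl}_h$. In particular $N\in\widehat{\mathsf{MCM}}$, which with (5) proves (i).

**The hull.** Embed $M\subseteq D$ by AB2, and put $L'=D/L$ and $M'=D/M$. As $N=M/L$, we have an exact sequence $0\to N\to L'\to M'\to0$. It shows that $L'$ is flat, and $0\to L\to D\to L'\to0$ shows that $L'\in\widehat{\mathsf D}_h$.

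All terms of an approximation or a hull are flat, so every base change preserves these sequences. This proves (ii). Note that the square
$$\begin{array}{ccc}M&\hookrightarrow&D\\ {\scriptstyle\pi}\downarrow\ \ &&\downarrow\\ N&\overset{\iota}{\hookrightarrow}&L'\end{array}\tag{6}$$
is both a pushout and a pullback.

## 4. Proof of (iii)–(v)

Let $\mathsf U$ be $\mathsf D$, $\mathsf{MCM}$ or $\widehat{\mathsf D}^{\rm fl}$. An arrow $N\to N'$ over $a\colon h\to h'$ factors through $\mathsf U$ if and only if the corresponding map $a_*N\to N'$ factors through $\mathsf U_{h'}$. To see this, base change the intermediate object to $h'$. In particular
$$\underline{\operatorname{Hom}}_a(N,N')=\underline{\operatorname{Hom}}_{h'}(a_*N,N').\tag{7}$$
So the underlined categories are fibred in additive categories. Their cocartesian arrows are the arrows $N\to a_*N$ followed by isomorphisms. The inclusions $j_!$ and $i_*$ are fully faithful by definition.

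**Lemma 3.** *Let $\pi\colon M\to N$ be an approximation and $\iota\colon N\to L'$ a hull. For $X\in\mathsf{MCM}$ and $Y\in\widehat{\mathsf D}^{\rm fl}$, over any bases, composition gives bijections*
$$\underline{\operatorname{Hom}}_a(X,M)\to\underline{\operatorname{Hom}}_a(X,N),\qquad \underline{\operatorname{Hom}}_a(L',Y)\to\underline{\operatorname{Hom}}_a(N,Y).$$

*Proof.* By (7), and because $a_*\iota$ is again a hull, we may assume $a=\mathrm{id}$. Both maps are then surjective by (4).

Every map from an object of $\mathsf{MCM}_h$ to an object of $\widehat{\mathsf D}_h$ is stably zero, since by (4) it extends along the embedding of AB2.

Suppose $g\colon X\to M$ and $\pi g=\beta\alpha$, with $\alpha\colon X\to D$, $\beta\colon D\to N$ and $D\in\mathsf D_h$. By (4) we can write $\beta=\pi\beta'$. Then $g-\beta'\alpha$ maps $X$ into $L$, so it is stably zero. Hence so is $g$.

Suppose $g\colon L'\to Y$ and $g\iota=\beta\alpha$, with $\alpha\colon N\to D$ and $\beta\colon D\to Y$. By (4) we can write $\alpha=\alpha'\iota$. Then $g-\beta\alpha'$ factors through a map $M'\to Y$, so $g$ is stably zero. ∎

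**(iii) and (iv).** Choose $\pi_N$ and $\iota_N$ for each $N$. Take $\pi_N=\mathrm{id}$ if $N\in\mathsf{MCM}$, and $\iota_N=\mathrm{id}$ if $N\in\widehat{\mathsf D}^{\rm fl}$. Lemma 3 says that these are universal arrows in the total categories. They therefore define adjoints $j^!$ and $i^*$ [M, IV.1, Theorem 2], determined on $\varphi\colon N_1\to N_2$ by
$$\pi_{N_2}\circ j^!\varphi=\varphi\circ\pi_{N_1},\qquad i^*\varphi\circ\iota_{N_1}=\iota_{N_2}\circ\varphi .$$
These formulas show that the functors lie over $\mathsf{CM}$, are additive, and satisfy $j^!j_!=\mathrm{id}$ and $i^*i_*=\mathrm{id}$.

By (ii) and Lemma 3, $a_*\pi_N$ and $a_*\iota_N$ are universal arrows for $a_*N$. Universal arrows are unique up to isomorphism. So, up to isomorphism, the two functors send $N\to a_*N$ to $M\to a_*M$ and to $L'\to a_*L'$. Thus they preserve cocartesian arrows.

**(v).** By base change we may assume that $\varphi\colon N_1\to N_2$ lies over an identity. Take a square (6) for each $N_k$, with subscript $k$ on its entries. By Lemma 3, $j^!\varphi=0$ if and only if $\varphi\pi_1$ is stably zero. Likewise $i^*\varphi=0$ if and only if $\iota_2\varphi$ is stably zero.

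If $\varphi$ factors through $\widehat{\mathsf D}^{\rm fl}$, then $\varphi\pi_1$ is stably zero, because every map from $\mathsf{MCM}_h$ to $\widehat{\mathsf D}_h$ is. Conversely, suppose $\varphi\pi_1$ factors through $\mathsf D$. By (4) it extends along $M_1\subseteq D_1$. Hence $\varphi$ factors through the pushout $L_1'$.

If $\varphi$ factors through $\mathsf{MCM}$, then $\iota_2\varphi$ is stably zero for the same reason. Conversely, suppose $\iota_2\varphi$ factors through $\mathsf D$. By (4) it lifts along $D_2\to L'_2$, whose kernel is $L_2$. Hence $\varphi$ factors through the pullback $M_2$. This completes the proof of the theorem. ∎

**Remark (in what sense these functors are quotients).** The functor $j^!$ inverts every $\pi_N$. Any functor $\Phi$ that inverts them satisfies $\Phi\cong(\Phi j_!)j^!$, and this factorisation is unique up to isomorphism because $j^!j_!=\mathrm{id}$. So $j^!$ is the localisation at the approximation maps. Likewise $i^*$ is the localisation at the hull maps.

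A quotient by an ideal of arrows would be a full functor, and $j^!$ need not be full. Take a field $S=k$, with $T=k[x,y]/(y^2)$, $N=T/(x,y)$ and $M=j^!N$. Here $\omega\cong T$. The module $M$ is not projective, since $N$ has infinite projective dimension over $T$. So $\mathrm{id}_M\colon j^!N\to j^!M$ is stably nonzero. But $\operatorname{Hom}_T(N,M)=0$, since $M$ has positive depth at $(x,y)$.

## Appendix. The axiomatic version

Ile deduces his theorem from two abstract results, [I, Theorems 4.4 and 4.5]. We did not need them, but they can be recovered quickly.

Let $\mathsf D\subseteq\mathsf X$ be fibred additive subcategories of a category fibred in abelian categories. Replace $\mathsf{MCM}$ by $\mathsf X$ and $\mathsf{mod}^{\rm fl}$ by $\widehat{\mathsf X}^{\rm fl}$. The first result says that BC1, BC2, AB1 and AB2 over one object of the base imply (ii) there. The second says that these axioms and AB3, over all objects, imply (iii)–(v).

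For the first, we apply the pushouts of [AB] to a whole resolution. Call a complex *universally exact* if it is exact after every base change. Start with a universally exact complex
$$K\colon\quad 0\to K_r\to\dots\to K_0\to K_{-1}=N\to0,\qquad K_i\in\mathsf X\ \ (i\ge0).$$
Given $i\ge0$, choose $0\to K_i\to D_i\to M_i\to0$ by AB2. Form $K'$ by replacing $K_i$ with $D_i$, and $K_{i-1}$ with the pushout. Then $K'/K$ is the contractible complex $M_i\xrightarrow{\rm id}M_i$, so $K'$ is universally exact by BC2. If $i\ge1$, then $K'_{i-1}\in\mathsf X$ by AB1.

Doing this for $i=r,\dots,1$ gives a universally exact complex
$$0\to D_r\to\dots\to D_1\to M\to N\to0 .$$
Put $L=\ker(M\to N)$. For any base change $a$, consider
$$\operatorname{coker}(a_*D_2\to a_*D_1)\to a_*L\to a_*M .$$
The first map is epic by BC1 and the composite is monic, so the first map is an isomorphism. Hence $L\in\widehat{\mathsf D}^{\rm fl}$, and $0\to L\to M\to N\to0$ is universally exact.

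One more step, with $i=0$, gives the square (6), a universally exact $\mathsf D$-resolution of $L'$, and the hull $0\to N\to L'\to M_0\to0$. The hull is universally exact by BC2.

For the second result, §4 applies verbatim, since it used only (ii), AB2, (4) and (6).
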